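\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Claim}{Claim}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Conjecture}{Conjecture}
\newcommand{\ex}{{\rm ex}}
\newcommand{\exb}{{\rm ex}_{\rm b}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{Tur\'an problems for trees in bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be a tree whose color classes have sizes $k\le \ell$. The Erd\H{o}s--S\'os Theorem finds $T$ in every graph of average degree greater than $k+\ell-2$. For bipartite graphs, the examples $K_{k-1,n}$ and $K_{\ell-1,\ell-1}$ suggest the smaller threshold $\max\{2k-2,\ell-1\}$. We prove that this is the exact threshold for every large tree whose ratio $\ell/k$ is bounded away from $2$, and that it is asymptotically correct for all trees. There is no restriction on the degrees of $T$ or on the order of the host graph. We also solve the problem asymptotically when both parts of the host graph have prescribed sizes.
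\end{abstract}

\section{Introduction}

Given a family $\mathcal H$ of graphs, the Tur\'an number $\ex(n,\mathcal H)$ is the greatest number of edges in a graph on $n$ vertices with no subgraph in $\mathcal H$. For a non-bipartite graph $H$, the Erd\H{o}s--Stone--Simonovits Theorem \cite{ErSi,ErSt} gives the quadratic term of $\ex(n,H)$. The lower order terms are usually studied through the decomposition family $\mathcal M(H)$ of Simonovits \cite{Sim}: one takes a complete multipartite graph and inserts a dense $\mathcal M(H)$-free graph into one of its parts. If $\mathcal M(H)$ contains a tree, this leads to the following statement, conjectured by Erd\H{o}s and S\'os in the early 1960s. A proof was discovered in 2026 by GPT-6 Astra; see \cite{Fred,RS,Wood}.

\begin{Theorem}[Erd\H{o}s--S\'os Theorem]\label{ES}
Every graph of average degree greater than $|T|-2$ contains the tree $T$.
\end{Theorem}

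Zhu, Wang, Zhang and Zhang \cite{ZWZZ} used this statement to obtain a sharp bound for the suspension $\widehat T=K_1\vee T$ of a balanced tree, and asked what happens for unbalanced trees. The cliques that are extremal in Theorem~\ref{ES} are often unavailable in such problems, because the decomposition family may also contain graphs with triangles. In that situation the constructions of \cite{ZWZZ} insert \emph{bipartite} $T$-free graphs, and the last section of that paper points to the lack of knowledge about $\{K_3,T\}$-free graphs.

In this paper we address the basic question behind such constructions: how dense can a bipartite $T$-free graph be? Let $\exb(n,T)$ be the maximum number of edges in a $T$-free bipartite graph on $n$ vertices. Let $\exb(m,n;T)$ be the corresponding maximum when the parts have sizes $m$ and $n$. Throughout, the color classes of $T$ have sizes $k\le\ell$, and
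\[
D(T)=\max\{2k-2,\ \ell-1\}.
\]
Neither $K_{k-1,n}$ nor $K_{\ell-1,\ell-1}$ contains $T$, so $D(T)$ is the natural candidate for the bipartite Erd\H{o}s--S\'os threshold.

The problem was solved for paths by Gy\'arf\'as, Rousseau and Schelp \cite{GRS}. For general trees it has been studied by Yuan and Zhang \cite{YZ}, by Caro, Patk\'os and Tuza \cite{CPT}, and most recently by Waite and Aydin \cite{WA}, with sharp results for special families and for small trees. In a bipartite host, the threshold $k+\ell-2$ of Theorem~\ref{ES} already follows from a greedy embedding. It exceeds $D(T)$ by a factor of up to $3/2$. As far as we know, the correct threshold for general trees was not known even asymptotically.

Our main result is exact.

\begin{Theorem}\label{main}
For every $\varepsilon>0$ there is an $\ell_0$ with the following property. Let $T$ be a tree with color classes of sizes $k\le\ell$, where $\ell\ge\ell_0$ and $|\ell-2k|\ge\varepsilon\ell$. Then every bipartite graph of average degree greater than $D(T)$ contains $T$. Consequently, for all $n$,
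\[
\frac{D(T)\,n}{2}-2\ell^2\le \exb(n,T)\le \frac{D(T)\,n}{2}.
\]
If $\ell>2k$, the upper bound is attained for infinitely many $n$.
\end{Theorem}

When $\ell>2k$, the proof only needs $\ell-2k\ge30\sqrt{\ell\log\ell}$. Our second theorem holds for every ratio $\ell/k$ and all sizes of the two parts.

\begin{Theorem}\label{asym}
There is an absolute constant $C$ such that, for every tree $T$ with color classes of sizes $2\le k\le\ell$ and all $m\le n$,
\[
\exb(m,n;T)\le\Bigl(1+C\sqrt{\tfrac{\log k}{k}}\Bigr)\bigl(kn+\max\{k,\ell-k\}\,m\bigr).
\]
\end{Theorem}

Proposition~\ref{lower} shows that this is asymptotically sharp when $k$ and $m/\ell$ are large. Together, the two theorems show that the threshold is $(1+o(1))D(T)$ for all trees as $|T|\to\infty$. The host graph need not be globally bipartite.

\begin{Corollary}\label{girth}
Let $T$ be as in Theorem~\ref{main}. Every graph of average degree greater than $D(T)$ with no odd cycle of length at most ${\rm diam}(T)$ contains $T$. In particular, if ${\rm diam}(T)\le4$, then $\ex(n,\{K_3,T\})=D(T)n/2+O(\ell^2)$.
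\end{Corollary}

Two ideas are borrowed from the proof of Theorem~\ref{ES} \cite{Fred,RS,Wood}: reading the vertices of the host in a random order, and changing the root by rearranging blocks of that order. What is new is that we read the two parts in two independent orders, so that the costs of the two color classes are no longer added. The larger class is controlled by a first moment bound and the smaller class by concentration. Further structural arguments then remove the error terms.

Section 2 gives the extremal constructions and deduces Corollary~\ref{girth}. Section 3 develops the random embedding, and Section 4 proves Theorems~\ref{main} and~\ref{asym}.

\section{Some notation and the extremal graphs}

The color classes of $T$ are $A$ and $B$, with $|A|=k$ and $|B|=\ell$. The parts of a bipartite graph $G$ are $X$ and $Y$. Our embeddings map $A$ into $X$ and $B$ into $Y$. We write $N(z)$ and $d(z)$ for the neighborhood and the degree of $z$ in $G$. Logarithms are natural.

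Let $T^-$ be the tree obtained from $T$ by deleting all leaves that lie in $B$. Root $T^-$ at a vertex of $A$. Then each of its vertices in $B$ has a child in $A$, so
\begin{equation}\label{skeleton}
|V(T^-)\cap B|\le k-1 .
\end{equation}
In particular, $T$ has a leaf in $B$.

\begin{Proposition}\label{lower}
For all $n$ we have $\exb(n,T)\ge D(T)n/2-2\ell^2$. If $2(\ell-1)\mid n$, then $\exb(n,T)\ge(\ell-1)n/2$. If $2\le\ell\le m\le n$, then
\[
\exb(m,n;T)\ge (k-1)n+\max\{k-1,\ell-k\}\,m-2\ell^2 .
\]
\end{Proposition}

\begin{proof}
A bipartite graph is $T$-free if each of its components has a part of size at most $k-1$, or has both parts of size at most $\ell-1$. For the first two statements take $K_{k-1,n-k+1}$, or as many disjoint copies of $K_{\ell-1,\ell-1}$ as possible.

For the last statement, the graph $K_{k-1,n-k+1}\cup K_{m-k+1,k-1}$ has $(k-1)(m+n)-2(k-1)^2$ edges. Alternatively, take $\lfloor(m-k+1)/(\ell-1)\rfloor$ disjoint copies of $K_{\ell-1,\ell-1}$, and join $k-1$ further vertices of the smaller part to all remaining vertices of the larger part. This gives at least $(k-1)n+(\ell-k)m-\ell^2$ edges.
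\end{proof}

\begin{proof}[Proof of Corollary~\ref{girth} using Theorem~\ref{main}]
The bipartite double cover of the host has the same average degree as the host, so it contains $T$. Project this copy to the host. If two vertices of $T$ receive the same image, then they lie in different color classes, and the path between them projects to a closed walk of odd length at most ${\rm diam}(T)$. This is impossible, so the projection is an embedding. The lower bound comes from Proposition~\ref{lower}.
\end{proof}

\section{Preliminaries}

Call a graph \emph{$D$-minimal} if its average degree exceeds $D$ and no proper induced subgraph has this property. Every graph of average degree greater than $D$ contains a $D$-minimal one. The following facts are immediate from the definition.

\begin{Lemma}\label{minimal}
Let $G$ be $D$-minimal. Then $G$ is connected, and every nonempty set $S\subseteq V(G)$ meets more than $D|S|/2$ edges. In particular, $\delta(G)>D/2$. If $G$ is bipartite and $|X|\le|Y|$, then $e(G)>D|X|$.
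\end{Lemma}

We use two standard tail bounds \cite{Hoef,JLR}. If $Z$ is hypergeometric or a sum of independent indicators, and $\EE Z\ge\mu>0$, then
\begin{equation}\label{chernoff}
\PP(Z\le\mu-s)\le\exp\bigl(-s^2/(2\mu)\bigr)\qquad(s\ge0).
\end{equation}
If $Z$ counts the members of a fixed set $R$ among the first $m$ entries of a uniformly random ordering, then
\begin{equation}\label{hoeffding}
\PP(|Z-\EE Z|\ge s)\le2\exp\bigl(-2s^2/|R|\bigr).
\end{equation}

We now describe the random embedding. Let $G$ be a bipartite graph with at least one edge. A \emph{state} is a quadruple $\omega=(x,y,\sigma,\tau)$, where $xy\in E(G)$ with $x\in X$ and $y\in Y$, $\sigma$ is an ordering of $X\setminus\{x\}$, and $\tau$ is an ordering of $Y\setminus\{y\}$. All probabilities refer to the uniform distribution on the set $\Omega$ of states.

Fix a root edge $ab$ of $T$, with $a\in A$. List the other vertices of $T$ so that each is adjacent to $a$, to $b$, or to an earlier vertex; this neighbor is its \emph{parent}. Given a state, the \emph{scan} puts $\phi(a)=x$ and $\phi(b)=y$, and then treats the other vertices in order.

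For a vertex $w\in B$ with parent $p$, the \emph{search for $w$} reads the unread entries of $\tau$, from left to right, until it meets a neighbor of $\phi(p)$. This neighbor becomes $\phi(w)$. For $w\in A$ we do the same with $\sigma$. No entry is read twice, so $\phi$ is injective. If a list runs out during a search, the scan stops and \emph{fails on $X$} or \emph{fails on $Y$}, as appropriate. Otherwise it produces a copy of $T$.

Let $g_w$ be the number of entries read in the search for $w$, increased by one if this search fails. Put $g_w=0$ if the search does not take place. Let
\[
\theta=\frac1{|Y|}\sum_{w\in B\setminus\{b\}}g_w .
\]
A failure on $Y$ means that $\theta=1$. Note also that, given everything read so far, the unread entries of both lists are in uniformly random order.

An \emph{initial subtree} of $T$ consists of $a$, $b$ and an initial segment of our list. The next lemma says that the situation at any stage of the scan is dominated by the uniform distribution.

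\begin{Lemma}\label{reroot}
Let $S$ be an initial subtree and let $a'b'$ be an edge of $S$ with $a'\in A$. Let $\Omega_S$ be the set of states for which the scan embeds $S$. There is an injection $\Psi:\Omega_S\to\Omega$ of the form
\[
\Psi(\omega)=(\phi(a'),\phi(b'),\sigma',\tau'),
\]
where $\sigma'$ and $\tau'$ begin with the parts of $\sigma$ and $\tau$ that are unread just after $S$ has been embedded.
\end{Lemma}

\begin{proof}
Whichever edge of $S$ is chosen as the root edge, each vertex $p$ of $S$ has exactly $d_S(p)-1$ children. Let the \emph{record} of $\omega\in\Omega_S$ consist of the following data:
\begin{itemize}
\item the embedding $\phi$ of $S$;
\item for each $p\in V(S)$, the $d_S(p)-1$ sequences of entries that were skipped in the searches for its children, in order;
\item the unread parts $\sigma^*$ and $\tau^*$.
\end{itemize}
The record determines $\omega$. Each sequence belonging to $p$ consists of non-neighbors of $\phi(p)$ in the part opposite to $\phi(p)$.

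Now root $S$ at $a'b'$, and fix a list of its other vertices in which parents precede children. Go through this list. If $w$ is the $i$th child of $p$, write down the $i$th sequence belonging to $p$, followed by $\phi(w)$. The entries from $X$ written in this way form a sequence $\sigma_0$, and those from $Y$ form a sequence $\tau_0$. Let $\sigma'$ be $\sigma^*$ followed by the reverse of $\sigma_0$, and define $\tau'$ in the same way. These are orderings of $X\setminus\{\phi(a')\}$ and $Y\setminus\{\phi(b')\}$.

Scan $S$ with root edge $a'b'$, starting from $\phi(a')\phi(b')$ and reading $\sigma'$ and $\tau'$ from right to left. This reads exactly $\sigma_0$ and $\tau_0$, and recovers the whole record. Hence $\Psi$ is injective.
\end{proof}

\begin{Lemma}\label{Yside}
We have $\EE\,\theta\le(\ell-1)|X|/e(G)$.
\end{Lemma}

\begin{proof}
For a state $(x,y,\sigma,\tau)$, let $h$ be the position of the first neighbor of $x$ in the list consisting of $\tau$ followed by $y$. Given $x$, the expectation of $h$ is $|Y|/d(x)$. Each $x$ occurs with probability $d(x)/e(G)$, so $\EE h\le|X||Y|/e(G)$.

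Let $w\in B\setminus\{b\}$. Apply Lemma~\ref{reroot} to the initial subtree preceding $w$, and to an edge containing the parent of $w$. Whenever the search for $w$ takes place, $g_w\le h(\Psi(\omega))$. Since $\Psi$ is injective, $\EE g_w\le\EE h$. Now sum over $w$.
\end{proof}

\begin{Lemma}\label{Xside}
Suppose that every vertex of $Y$ has degree at least $\delta$, where $\delta\ge2$ is an integer. Let $\lambda\ge1$ and $1\le j\le\delta-(3\lambda+3)\sqrt\delta$. The probability that the scan fails in the search for one of the first $j$ vertices of $A$ is at most $\delta^2\exp(-\lambda^2/2)$.
\end{Lemma}

\begin{proof}
Put $M=|X|-1$ and $\rho=(\delta-1)/M\le1$. The function
\[
\psi(m)=\max\{0,\ \rho m-(\lambda+1)\sqrt{\rho m}\}
\]
is nondecreasing. For a state $(x,y,\sigma,\tau)$, let $Z(m)$ be the number of neighbors of $y$ among the first $m$ entries of $\sigma$. Call the state \emph{poor} if $Z(m)<\psi(m)$ for some $m\le M$.

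For $i=1,\dots,\delta-1$, the variable $Z(\lceil i/\rho\rceil)$ has mean at least $i$. By \eqref{chernoff}, it is less than $i-\lambda\sqrt i$ with probability at most $\exp(-\lambda^2/2)$. If this happens for no $i$, then the state is not poor: take $i=\lfloor\rho m\rfloor$ if $\rho m\ge1$, and note that $\psi(m)=0$ otherwise. Thus a state is poor with probability at most $\delta\exp(-\lambda^2/2)$.

Call the search for $w\in A$ \emph{deficient} if it starts with $m_0$ unread entries of $\sigma$, fewer than $\psi(m_0)$ of which are adjacent to the image of the parent of $w$. Apply Lemma~\ref{reroot} at an edge containing that parent. If the search is deficient, then $\Psi(\omega)$ is poor. So the probability that one of the searches under consideration is deficient is at most $(j-1)\delta\exp(-\lambda^2/2)$.

Now reveal $\sigma$ one entry at a time. Suppose that $m$ entries are unread during a search that is not deficient. Only non-neighbors have been read in this search, so at least $\psi(m_0)\ge\psi(m)$ of the unread entries are neighbors. Hence the next entry is accepted with conditional probability at least $p_m=\psi(m)/m$. The sum $\mu=\sum_{m=1}^Mp_m$ satisfies
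\[
\delta\ge\mu\ge\rho M-2(\lambda+1)\sqrt{\rho M}\ge\delta-(2\lambda+3)\sqrt\delta\ge j+\lambda\sqrt\delta .
\]
A failure without a deficient search requires all $M$ entries to be read and fewer than $j$ to be accepted. By coupling with independent indicators of means $p_m$, and by \eqref{chernoff}, this has probability at most $\exp(-\lambda^2/2)$. The lemma follows since $j\le\delta$.
\end{proof}

Lemmas~\ref{Yside} and~\ref{Xside}, with Markov's inequality, give the following criterion.

\begin{Lemma}\label{criterion}
Suppose that every vertex of $Y$ has degree at least $\delta$, where $\delta\ge2$ is an integer, and let $\lambda\ge1$. If
\[
k\le\delta-(3\lambda+3)\sqrt\delta\qquad\text{and}\qquad\frac{(\ell-1)|X|}{e(G)}+\delta^2\exp(-\lambda^2/2)<1,
\]
then $G$ contains $T$.
\end{Lemma}

\section{The proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{asym}]
Put $\alpha=\max\{k,\ell-k\}$. A graph with more than $(\ell-1)m+(k-1)n$ edges has a subgraph in which the degrees in the two parts are at least $\ell$ and $k$, and there $T$ embeds greedily. Since $\ell\le2\alpha$, this settles bounded $k$ if $C$ is large.

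Let $k$ be large, put $\zeta=20\sqrt{(\log k)/k}$, and suppose that $e(G)>(1+\zeta)(\alpha m+kn)$. Repeatedly delete vertices of degree at most $(1+\zeta)\alpha$ from the first part, and vertices of degree at most $(1+\zeta)k$ from the second. The inequality is preserved, so we reach a nonempty graph $G'$ of minimum degree at least $\delta=\lceil(1+\zeta)k\rceil$. Let $X$ be its smaller part. Then
\[
e(G')>(1+\zeta)(\alpha+k)|X|\ge(1+\zeta)\ell|X| .
\]
Take $\lambda=3\sqrt{\log k}$. Then $k\le\delta-(3\lambda+3)\sqrt\delta$ and $\delta^2\exp(-\lambda^2/2)<\zeta/2$, so Lemma~\ref{criterion} applies to $G'$.
\end{proof}

Theorem~\ref{main} follows from Proposition~\ref{lower} and the next two lemmas, one for each side of $\ell=2k$.

\begin{Lemma}\label{above}
Let $\ell$ be sufficiently large and $\ell-2k\ge30\sqrt{\ell\log\ell}$. Then every bipartite graph of average degree greater than $\ell-1$ contains $T$.
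\end{Lemma}

\begin{Lemma}\label{below}
Let $0<\varepsilon\le1$, let $k$ be sufficiently large in terms of $\varepsilon$, and let $\ell\le(2-\varepsilon)k$. Then every bipartite graph of average degree greater than $2k-2$ contains $T$.
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{above}]
Put $D=\ell-1$, and suppose that $G$ is a $D$-minimal $T$-free bipartite graph with $|X|\le|Y|$. By Lemma~\ref{minimal}, $\delta(G)>D/2\ge k$ and $e(G)>D|X|$. In particular, some $x^*\in X$ has degree at least $\ell$. The surplus $e(G)-D|X|$ may be too small for Lemma~\ref{criterion}. We enlarge it by deleting some of the vertices in
\[
X_0=\{x\in X:d(x)\le D-1\}.
\]

Let $v\in A$ be adjacent to a leaf $v'\in B$. If $v$ is adjacent to all of $B$, we can map $v$ to $x^*$, map $B$ into $N(x^*)$, and finish greedily. So we may assume that $T$ contains a path $v\,b_1a_1b_2$.

Starting from $G-X_0$, repeatedly delete a vertex with at most $k-1$ remaining neighbors. Let $P$ be the set of deleted vertices and $H$ the remaining graph, which may be empty.

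\begin{Claim}\label{blocks}
Every vertex of $X\cap V(H)$ has degree exactly $D$ in $G$. Every component of $H$ is a complete bipartite graph on at most $2\ell$ vertices.
\end{Claim}

\begin{proof}
By \eqref{skeleton}, the tree $T'=T[V(T^-)\cup\{b_2\}]$ has at most $k$ vertices in each class. As $\delta(H)\ge k$, any embedding of a subtree of $T'$ in $H$ extends to an embedding $\phi$ of $T'$ in $H$. All of $\phi(A)$ has degree at least $\ell-1$ in $G$, so we can then add all remaining leaves except $v'$. We can add $v'$ as well if $d(\phi(v))\ge\ell$, or if $\phi(b_2)\notin N(\phi(v))$.

The first possibility shows that no vertex of $X\cap V(H)$ has degree at least $\ell$. If a component of $H$ is not complete bipartite, it contains a path $xyx'y'$ with $x\in X$ and $xy'\notin E(G)$. Mapping $vb_1a_1b_2$ to this path gives the second possibility. Finally, both parts of a component have at least $k$ vertices. Since $T\subseteq K_{k,\ell}$, both have fewer than $\ell$.
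\end{proof}

\begin{Claim}\label{many}
We have $|V(G)|\le3\ell^3|X_0|$.
\end{Claim}

\begin{proof}
The set $X_0\cup P$ contains $x^*$ by Claim~\ref{blocks}. It meets at most $(D-1)|X_0|+(k-1)|P|$ edges. By Lemma~\ref{minimal}, this number exceeds $D(|X_0|+|P|)/2$. Since $D/2\ge k$, we obtain $|P|\le\ell|X_0|/2$. Hence $X_0\cup P$ meets at most $\ell^2|X_0|$ edges. As $G$ is connected, $H$ has at most $\ell^2|X_0|$ components. Therefore $|V(G)|\le(1+\ell/2+2\ell^3)|X_0|$.
\end{proof}

For each $y\in Y$, fix a set of $\lceil D/2\rceil$ of its neighbors. A vertex of $X_0$ lies in fewer than $D$ of these sets. So we can greedily choose $W\subseteq X_0$, with $|W|\ge|X_0|/\ell^2$, that contains at most one vertex of each set.

Let $G'=G-W$ and $X'=X\setminus W$. In $G'$, every vertex of $Y$ has degree at least $\delta=\lceil D/2\rceil-1\ge(\ell-3)/2$. By Claim~\ref{many},
\[
e(G')>D|X|-(D-1)|W|=D|X'|+|W|\ge\Bigl(D+\frac1{3\ell^5}\Bigr)|X'| .
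\]
Thus $(\ell-1)|X'|/e(G')<1-1/(3\ell^6)$. Take $\lambda=5\sqrt{\log\ell}$. Then $\delta^2\exp(-\lambda^2/2)\le\ell^{-10}$, and our assumption on $\ell-2k$ gives $k\le\delta-(3\lambda+3)\sqrt\delta$. By Lemma~\ref{criterion}, $G'$ contains $T$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{below}]
Let $G$ be a $(2k-2)$-minimal bipartite graph with $|X|\le|Y|$. Then $\delta(G)\ge k$ and $e(G)>(2k-2)|X|$. With so little room in the degrees, the scan may fail on $X$ shortly before its end. We will show that, with positive probability, the scan either succeeds or leaves an embedding that can be completed greedily.

Asymptotic notation refers to $k\to\infty$ with $\varepsilon$ fixed, and is uniform in $G$ and $T$. Put
\[
r=\lceil k^{3/4}\rceil,\qquad K=\lceil16/\varepsilon\rceil,\qquad\eta=\frac{\varepsilon}{60K^2},\qquad\xi=\frac{\eta}{12K^2}.
\]
Call $y\in Y$ \emph{tight} if $d(y)<(1+\eta)k$. For every vertex $z$, fix a set $N^*(z)$ of exactly $k$ of its neighbors. The root edge and the order of the scan will be chosen later; the next estimates hold for any choice.

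Let $\mathcal E_1$ be the event that $\theta<1-\varepsilon/4$. Lemma~\ref{Yside} gives $\EE\theta\le1-\varepsilon/2+o(1)$, so $\PP(\mathcal E_1)\ge\varepsilon/5$. On $\mathcal E_1$ the scan does not fail on $Y$.

Let $\mathcal E_2$ be the event that the scan does not fail in the search for any of the first $k-r$ vertices of $A$. Lemma~\ref{Xside}, with $\delta=k$ and $\lambda=k^{1/5}$, gives $\PP(\mathcal E_2)=1-o(1)$.

Let $R$ be a subset of a part $U\in\{X,Y\}$. We say that $R$ is \emph{even} in a state if, for every $m$, the first $m$ entries of the list of $U$ contain $(m/|U|\pm k^{-1/20})|R|$ members of $R$. Suppose that $|R|\ge k/2$, and condition on the edge of the state. Applying \eqref{hoeffding} to $O(k^{1/20})$ evenly spaced values of $m$ shows that $R$ is even with probability at least $1-\exp(-k^{4/5})$.

A state $(x,y,\sigma,\tau)$ is \emph{typical} if the following sets are even:
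\begin{itemize}
\item $N(x)$ and $N(y)$;
\item the set of non-tight neighbors of $x$, if it has at least $k/2$ members;
\item $N^*(z)$, for every $z\in X$ that can be reached from $x$ or $y$ in at most $2r$ steps, each going from a vertex $u$ to a member of $N^*(u)$.
\end{itemize}
These are $\exp(O(k^{3/4}\log k))$ sets, all determined by $x$ and $y$. So a state is typical with probability at least $1-\exp(-k^{4/5}/2)$. Let $\mathcal E_3$ be the event that $\Psi(\omega)$ in Lemma~\ref{reroot} is typical for every initial subtree $S$ that gets embedded and every edge of $S$. There are $O(k^2)$ such choices and each $\Psi$ is injective, so $\PP(\mathcal E_3)=1-o(1)$.

\begin{Claim}\label{finish}
Suppose that $\mathcal E_2$ and $\mathcal E_3$ hold, that the scan fails on $X$, and that at most $(1-\theta)k-2k^{19/20}$ vertices of $B$ are not embedded. Then $G$ contains $T$.
\end{Claim}

\begin{proof}
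Let $S$ be the embedded subtree. At most $r$ vertices of $A$ lie outside $S$, so every vertex of $T$ is within distance $2r+1$ of $S$. Embed the remaining vertices one at a time, each into $N^*(z)$, where $z$ is the image of its parent.

For a vertex of $A$ this is possible, since fewer than $k$ vertices of $X$ are in use. For a vertex of $B$, the vertex $z$ is reached from some $\phi(p)$, with $p\in V(S)$, in at most $2r$ steps of the kind described above. Apply Lemma~\ref{reroot} at an edge of $S$ containing $p$. Then $N^*(z)$ is even in $\Psi(\omega)$. As $(1-\theta)|Y|-1$ entries of $\tau$ are unread, at least $(1-\theta)k-2k^{19/20}$ members of $N^*(z)$ are unread. None of them lies in $\phi(S)$, so one of them is still free.
\end{proof}

All leaves of $T^-$ lie in $A$. We distinguish two cases according to their number.

\medskip
\textbf{Case 1.} $T^-$ has at least $k^{7/8}$ leaves.

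Choose the $r$ leaves of $T^-$ that are adjacent to the fewest leaves of $T$. Together they are adjacent to at most $\ell r/k^{7/8}=o(k)$ leaves of $T$. Order the scan so that these $r$ vertices and the leaves attached to them come last.

With positive probability, $\mathcal E_1$, $\mathcal E_2$ and $\mathcal E_3$ all hold. If the scan then fails, it fails on $X$ within this last part. So only $o(k)$ vertices of $B$ remain, while $1-\theta>\varepsilon/4$. Claim~\ref{finish} gives a copy of $T$.

\medskip
\textbf{Case 2.} $T^-$ has fewer than $k^{7/8}$ leaves.

Let $B^-=B\cap V(T^-)$. The sum $\sum_{w\in B^-}(d_T(w)-2)$ equals $k-1-|B^-|$, and is at most the number of leaves of $T^-$. Hence $|B^-|\ge k-o(k)$ and $|B\setminus B^-|\le(1-\varepsilon)k+o(k)$. Choose the root edge $ab$ in $T^-$, and scan $T^-$ first.

Every vertex of $B^-$ has a child in $A$. So if $\mathcal E_2$ holds and the scan fails on $X$, then at most $|B\setminus B^-|+r\le(1-\varepsilon/2)k$ vertices of $B$ remain. In view of Claim~\ref{finish}, we want to show that such a failure normally forces $\theta\le\varepsilon/4$.

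Call $x\in X$ \emph{large} if $d(x)\ge Kk$. A vertex of $X$ that is not large is \emph{good} if it has at least $k/2$ non-tight neighbors, and \emph{bad} otherwise. For the search for $w$, let $z_w$ be the image of the parent of $w$. From now on we only consider searches for vertices of $T^-$.

\begin{Claim}\label{bad}
Let $\mathcal E_4$ be the event that $z_w$ is bad for at most $k/K$ searches. Then $\PP(\mathcal E_4)\ge1-\varepsilon/20$.
\end{Claim}

\begin{proof}
Let $X_b$ be the set of bad vertices, which we may assume is nonempty, and let $Y_t$ be the set of tight vertices. Lemma~\ref{minimal}, applied to $X_b\cup Y_t$, gives
\[
(k-1)(|X_b|+|Y_t|)<\frac k2|X_b|+(1+\eta)k|Y_t| .
\]
Thus $|X_b|\le3\eta|Y_t|$. Since $k|Y_t|\le e(G)$, at most $Kk|X_b|\le3\eta K e(G)$ edges meet $X_b$. By Lemma~\ref{reroot}, for each $w\in B^-\setminus\{b\}$, the probability that its search takes place with $z_w$ bad is at most $3\eta K$. Now use $|B^-|<k$, Markov's inequality, and $3\eta K^2=\varepsilon/20$.
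\end{proof}

Consider a search in the part $U$ that starts with $m$ unread entries. Call it \emph{regular} if $m\ge\xi|U|$ and the unread entries contain $(m/|U|\pm k^{-1/20})|R|$ members of $R$ for $R=N(z_w)$ and, if $z_w$ is good, also for the set $R$ of its non-tight neighbors. Whether a search is regular is determined before it starts. A regular search does not fail. On $\mathcal E_3$, every search with $m\ge\xi|U|$ is regular.

\begin{Claim}\label{martingale}
With probability $1-o(1)$ the following event $\mathcal E_5$ holds.
\begin{enumerate}
\item[(a)] For each $U\in\{X,Y\}$, summing over the regular searches in $U$,
\[
\sum_w\frac{g_w}{|U|}\le\sum_w\frac1{d(z_w)}+o(1).
\]
\item[(b)] If there are $q$ regular searches with $z_w$ good, then at least $q/(3K)-o(k)$ of them end at a non-tight vertex.
\end{enumerate}
\end{Claim}

\begin{proof}
At the start of a regular search, the $m$ unread entries are in uniformly random order, and $(1+o(1))d(z_w)m/|U|$ of them are neighbors of $z_w$. So, conditional on the past, $g_w/|U|$ has mean $(1+o(1))/d(z_w)$ and second moment $O(k^{-2})$. There are $O(k)$ searches, and the terms $1/d(z_w)$ sum to $O(1)$. Chebyshev's inequality for the sum of the martingale differences gives (a).

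Moreover, $\phi(w)$ is uniform among the unread neighbors of $z_w$. If $z_w$ is good, then $\phi(w)$ is non-tight with conditional probability at least $(1-o(1))/(2K)$. The same inequality gives (b).
\end{proof}

With probability at least $\varepsilon/5-\varepsilon/20-o(1)>0$, all of $\mathcal E_1,\dots,\mathcal E_5$ hold. Fix such a state. We may assume that the scan fails, necessarily on $X$ and within $T^-$.

Since $\xi<\varepsilon/5$, the events $\mathcal E_1$ and $\mathcal E_3$ show that every search in $Y$ is regular. The searches in $X$ are regular until fewer than $\xi|X|$ entries of $\sigma$ are unread. So the regular ones read at least $(1-\xi)|X|-1$ entries, and Claim~\ref{martingale}(a) gives
\begin{equation}\label{Xtime}
\sum_{w\in A\text{ regular}}\frac1{d(z_w)}\ge1-\xi-o(1).
\end{equation}
Each term of this sum is at most $1/k$, and it is at most $1/((1+\eta)k)$ if $z_w$ is not tight. It follows from \eqref{Xtime} that all but at most $2\xi k/\eta$ vertices $w\in A$ have a regular search with $z_w$ tight.

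Every vertex of $B^-$ has a child in $A$, and distinct vertices have distinct children. Hence at most $2\xi k/\eta$ vertices of $B^-$ are mapped to non-tight vertices. By Claim~\ref{martingale}(b), the number of searches with $z_w$ good is at most
\[
\frac{6K\xi k}{\eta}+o(k)\le\frac kK .
\]
By $\mathcal E_4$, at most $k/K$ searches have $z_w$ bad. In the other searches in $Y$, of which there are fewer than $k$, the vertex $z_w$ is large. Applying Claim~\ref{martingale}(a) to $Y$, we obtain
\[
\theta\le\frac{2k}{K}\cdot\frac1k+k\cdot\frac1{Kk}+o(1)=\frac3K+o(1)\le\frac\varepsilon4 .
\]
At most $(1-\varepsilon/2)k\le(1-\theta)k-2k^{19/20}$ vertices of $B$ remain, so Claim~\ref{finish} gives a copy of $T$. This completes the proof.
\end{proof}

\section{Concluding Remarks}

$\bullet$ Theorem~\ref{main} does not cover small trees, or trees with $\ell=(2+o(1))k$. In the latter range the two constructions of Proposition~\ref{lower} have nearly the same density, and we only have the asymptotic bound of Theorem~\ref{asym}. We expect that average degree greater than $D(T)$ suffices for every tree. By adding leaves, it would be enough to prove this for $\ell\in\{2k-1,2k\}$.

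$\bullet$ We have not determined $\ex(n,\widehat T)$ for unbalanced trees. In problems of that kind the decomposition family typically forbids triangles, but not all short odd cycles. Corollary~\ref{girth} handles triangle-free hosts for trees of diameter at most four. For longer trees our method meets a new difficulty, since one vertex of a non-bipartite host can be selected from both orders. We believe that the answer does not change.

\begin{Conjecture}
For every tree $T$, we have $\ex(n,\{K_3,T\})\le D(T)n/2$.
\end{Conjecture}

\end{document}
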